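\documentclass[11pt]{article}
\usepackage{theorem}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \PP {\mathbb P}
\def \eps {\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Isomorphic slicing with the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every convex body $K \subset \RR^n$ is at Banach-Mazur
distance $O(\log (1/\eps))$ from a convex body $T$ whose isotropic
constant is at most $1+\eps$ times the smallest possible one, that of
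the Euclidean ball. The simplex shows that this distance is optimal,
up to a universal factor, for all $n$ and all
$e^{-n} \leq \eps \leq 1/2$. If $K$ is centrally symmetric then so is
$T$, and a distance $O(\log n + \sqrt{\log(1/\eps)})$ also suffices.
The cube shows that the latter bound is optimal for
$e^{-n} \leq \eps \leq e^{-\log^2 n}$.
\end{abstract}

\section{Introduction}

By a ``body'' we mean a compact convex subset of $\RR^n$ that has
interior points. It is called symmetric if $K = -K$. The Euclidean
norm is $|\cdot|$ and its unit ball is $D$. Let $\Cov(K)$ be the
covariance matrix of the uniform probability measure on a body $K$.
The isotropic constant of $K$ is the affine invariant
$$ L_K = \frac{(\det \Cov(K))^{1/(2n)}}{\Vol(K)^{1/n}}. $$
It is classical that $L_K \geq L_D$, see \cite{MP}. As
$n \to \infty$, $L_D$ tends to $1/\sqrt{2 \pi e} \approx 0.242$. The
value for the cube is $1/\sqrt{12} \approx 0.289$, and the value for
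the simplex tends to $1/e \approx 0.368$. The Banach-Mazur distance
$d_{BM}(K,T)$ is the infimum of all $d \geq 1$ such that
$$ K' \subset T \subset z + d K' $$
for some affine image $K'$ of $K$ and some $z \in \RR^n$. For
symmetric bodies one may take $K'$ to be a linear image and $z=0$.

\medskip Bourgain's slicing problem asked for a universal upper bound
on $L_K$. Its isomorphic version, proposed by V. Milman, allows one to
replace $K$ by a nearby body first. Klartag \cite{K1} showed that each
symmetric $K \subset \RR^n$ admits a symmetric $T$ with
\begin{equation}
d_{BM}(K,T) < c_1 \log n, \qquad L_T < c_2. \label{source}
\end{equation}
Later he obtained $d_{BM}(K,T) < 1 + \delta$ and
$L_T < c/\sqrt{\delta}$ for all bodies \cite{K2}. The slicing problem
itself was solved by Klartag and Lehec \cite{KL1}, using a bound of
Guan \cite{G}; see \cite{Bi1} for another proof. The explicit estimate
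$L_K \leq \sqrt{5/\pi}$ appears in \cite{KL3}, and the preprint
\cite{O} announces that the simplex is the maximizer. Thus a
perturbation is no longer needed in order to make the isotropic
constant bounded. These results leave open how small a perturbation
can make it.

\begin{question} Let $\eps > 0$. What is the least $d$ such that every
body $K \subset \RR^n$ is within distance $d$ of a body $T$ with
$L_T \leq (1+\eps) L_D$? Is it bounded independently of $n$?
\label{main_question}
\end{question}

We determine this number up to a universal factor. Our main result
replaces $c_2$ in (\ref{source}) by a constant arbitrarily close to
the optimal one, with a distance that is free of the dimension and
with no symmetry assumption.

\begin{theorem} For every body $K \subset \RR^n$ and every
$0 < \eps \leq 1/2$ there is a body $T \subset \RR^n$ with
$$ d_{BM}(K,T) \leq C \log \frac{1}{\eps}, \qquad
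L_T \leq (1+\eps) L_D, $$
where $C$ is a universal constant. If $K$ is symmetric, so is $T$.
\label{main_result}
\end{theorem}

For symmetric bodies there is a second estimate. It involves the
$K$-convexity constant $\kappa(K)$ of the normed space whose unit ball
is $K$ (see Section \ref{symmetric}). By theorems of Pisier,
$\kappa(K) \leq C \log (n+1)$ always, and $\kappa(K)$ is bounded for
spaces of non-trivial type \cite{P}.

\begin{theorem} For every symmetric body $K \subset \RR^n$ and every
$0 < \eps \leq 1/2$ there is a symmetric body $T \subset \RR^n$ with
$$ d_{BM}(K,T) \leq C \left( \kappa(K) + \sqrt{\log (1/\eps)} \right),
\qquad L_T \leq (1+\eps) L_D. $$
\label{symmetric_result}
\end{theorem}

In particular, within the distance $C \log n$ of (\ref{source}) one
can reach $L_T \leq (1 + e^{-\log^2 n}) L_D$. The next theorem shows
that this is best possible, up to the constants, and that Theorem
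\ref{main_result} is best possible as well.

\begin{theorem} Let $0 < \eps \leq 1/2$ and
$k = \min \{ n, \log (1/\eps) \}$. Every body $T \subset \RR^n$ with
$L_T \leq (1+\eps) L_D$ satisfies
$$ d_{BM}(\Delta^n, T) \geq c k, \qquad
d_{BM}([-1,1]^n, T) \geq c \sqrt{k}, $$
where $\Delta^n$ is a simplex and $c > 0$ is a universal constant.
\label{lower_result}
\end{theorem}

By John's theorem, $d_{BM}(K,D)$ is at most $n$, and at most
$\sqrt{n}$ for symmetric $K$. Hence the answer to Question
\ref{main_question} is of order $\min \{ n, \log(1/\eps) \}$ for all
$n$ and all $\eps \leq 1/2$. Among symmetric bodies it is of order
$\min \{ n, \log(1/\eps) \}^{1/2}$ whenever
$\eps \leq e^{-\log^2 n}$. For symmetric bodies and larger $\eps$ our
upper and lower bounds do not match, and we have not been able to
close this gap. Section \ref{consequence} shows that a bound
$C \sqrt{\log (1/\eps)}$ in that range would imply the open conjecture
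that $\log n$ may be replaced by $\sqrt{\log n}$ in Pisier's $MM^*$
estimate.

\medskip The body $T$ is explicit. We put $K$ in isotropic position
and take $T = \conv ( R^{-1} K \cup (RK \cap D) )$ with
$R^2 = C \log(1/\eps)$. This is the operation behind Milman's
isomorphic symmetrization \cite{M}. The main step is to show that
$RK$ and $RK^{\circ}$, in the Gaussian scaling, have Gaussian measure
at least $\exp(-C n e^{-cR^2})$. The closest earlier results are the
bounds on $M$ and $M^*$ in isotropic position of Bizeul and Klartag
\cite{BK} and Bizeul \cite{Bi2}, which correspond to the single value
$R \approx \sqrt{\log n}$; see also Paouris and Pathak \cite{PP}. For
symmetric bodies, Pisier's regular $M$-ellipsoids \cite[Chapter 7]{P}
give related volume estimates for all $R$, but with only polynomial
decay in $R$. The one recent result that we rely on is Theorem
\ref{quadratic} below.

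\smallskip The letters $c, C, c', C'$ etc.\ stand for positive
universal constants, which need not be the same in different places.
$G$ is a standard Gaussian vector in $\RR^n$. If $0$ is an interior
point of $K$, then $\| x \|_K = \inf \{ t > 0 ; x \in tK \}$, and
$K^{\circ} = \{ y ; \langle x,y \rangle \leq 1 \ \forall x \in K \}$.
We call $K$ \emph{normalized} if its barycenter is $0$ and
$\Cov(K) = \Cov(D) = \Id/(n+2)$. Every body has a normalized affine
image. By \cite[Theorem 4.1]{KLS}, a normalized body satisfies
\begin{equation}
n^{-1/2} D \subset K \subset n^{1/2} D. \label{radii}
\end{equation}

\section{Log concave measures}
\label{concave}

A random vector is isotropic if it has mean zero and identity
covariance. The following theorem is due to Letwin \cite[Theorem
1.2]{L}. The case $M = \Id$ is due to Chen and Klartag \cite{CK}, and
a second proof of the general case is given in \cite[Appendix
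A]{Bi2}. Any universal constant in place of $8$ would serve us equally
well.

\begin{theorem} If $X$ is an isotropic log-concave random vector in
$\RR^n$ and $M$ is a symmetric matrix, then
$\Var \langle MX, X \rangle \leq 8 \Tr M^2$. \label{quadratic}
\end{theorem}

As noted in \cite{L}, for the matrix $M = \EE [X_k \, X \otimes X]$
this gives
$\Tr M^2 = \Cov(X_k, \langle MX,X \rangle) \leq (8 \Tr M^2)^{1/2}$.
So in any orthonormal basis,
\begin{equation}
\sum_{i,j} \left( \EE X_i X_j X_k \right)^2 \leq 8
\qquad (k = 1, \ldots, n). \label{third}
\end{equation}

We recall Eldan's stochastic localization \cite{E}, in the form
presented in \cite{KL4} and \cite[Section 2]{KL3}. Let $X$ have an
isotropic log-concave law $\mu$, let $W$ be an independent standard
Brownian motion, and set $\theta_t = tX + W_t$. The conditional law
$\mu_t$ of $X$ given $(\theta_s)_{s \leq t}$ has density proportional
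to $\exp(\langle \theta_t, x \rangle - t|x|^2/2)$ with respect to
$\mu$. Let $a_t$ be its barycenter and $A_t$ its covariance matrix,
with eigenvalues $\lambda_1, \ldots, \lambda_n > 0$. There is a
standard Brownian motion $B$ such that
\begin{equation}
d\theta_t = dB_t + a_t \, dt, \qquad da_t = A_t \, dB_t. \label{sde}
\end{equation}
For a $C^2$ function $f$, the process $\Tr f(A_t)$ is the sum of a
continuous local martingale and of the time integral of
\begin{equation}
- \sum_i \lambda_i^2 f'(\lambda_i) + \frac{1}{2} \sum_{i,j,k}
f'[\lambda_i, \lambda_j] \, \lambda_i \lambda_j \lambda_k \,
\chi_{ijk}^2. \label{drift}
\end{equation}
Here $f'[x,y] = (f'(x) - f'(y))/(x-y)$ and $f'[x,x] = f''(x)$. The
numbers $\chi_{ijk}$ are the third moments of the isotropic image of
$\mu_t$ under $x \mapsto A_t^{-1/2}(x - a_t)$, in an eigenbasis of
$A_t$. They are symmetric in $i,j,k$ and satisfy
$\sum_{i,j} \chi_{ijk}^2 \leq 8$, by (\ref{third}). These formulas
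come from It\^o's formula and do not require compact support, since
$\mu$ has an exponential moment. They pass from smooth $f$ to $C^2$
functions by approximation.

\medskip The idea of counting eigenvalues with a test function that
grows exponentially up to a threshold, and slowly after it, is Guan's
\cite{G}; see also \cite{KL2}. With (\ref{third}) at hand a single
test function gives the rate $e^{-c/t}$, at both ends of the spectrum.

\begin{lemma} Let $N_t$ be the number of eigenvalues of $A_t$ outside
$[1/2, 2]$. Then $\EE N_t \leq 2 n e^{-c_0/t}$ for all $t > 0$, where
$c_0 > 0$ is a universal constant. \label{count}
\end{lemma}

\emph{Proof:} For $p \geq 1$, let $f$ be the $C^2$ function on
$[0, \infty)$ with
$$ f(x) = \cosh (p(x-1)) \ \ (x \leq 2), \qquad
f''(x) = p^2 (3-x)_+ \cosh p \ \ (x \geq 2). $$
It is positive and convex, with $f'' \leq p^2 f$,
$f'' \leq p^2 \cosh p$ and $-x^2 f'(x) \leq p f(x)$. Since
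$p \sinh p \geq \frac{1}{2} \cosh p$, we also have
$f(x) \geq \frac{x}{2} \cosh p$ for $x \geq 2$. We claim that for all
$x,y,z > 0$,
\begin{equation}
xyz \, f'[x,y] \leq 72 p^2 \left( f(x) + f(y) + f(z) \right).
\label{triple}
\end{equation}
Assume $x \geq y$ and put $m = \max \{ x,z \}$. By $f'' \leq p^2 f$
and convexity, $f'[x,y] \leq p^2 \max \{ f(x), f(y) \}$, which proves
the claim when $m \leq 4$. Next, we always have
$xy f'[x,y] \leq 36 p^2 \cosh p$. Indeed, the left side vanishes if
$y \geq 3$, and it is at most $16 p^2 \cosh p$ if $x \leq 4$. If
$y < 3$ and $x > 4$, then $xy/(x-y) \leq 12$ and
$f'(x) - f'(y) \leq 3 p^2 \cosh p$. Hence for $m > 4$ the left side of
(\ref{triple}) is at most $36 p^2 m \cosh p \leq 72 p^2 f(m)$, and the
claim follows.

By (\ref{triple}) and the symmetry of $\chi_{ijk}$, the expression
(\ref{drift}) is at most
$$ (p + 36 \cdot 3 \cdot 8 \, p^2) \Tr f(A_t)
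\leq 865 p^2 \Tr f(A_t). $$
So $e^{-865 p^2 t} \Tr f(A_t)$ is a non-negative local supermartingale
that starts at $n$. Outside $[1/2,2]$ we have $f \geq e^{p/2}/2$, and
therefore
$$ \EE N_t \leq 2n \exp \left( 865 p^2 t - p/2 \right). $$
For $p = 1/(3460 t)$ the right side is $2n e^{-p/4}$. If this value of
$p$ is less than one, then $N_t \leq n \leq 2n e^{-p/4}$ trivially.
\hfill $\square$

\medskip For a body $\Omega$ with $0$ in its interior, define
$$ \gamma^*(\Omega) = \inf_{z \in \RR^n}
\EE \left[ 1_{\Omega}(G) e^{\langle z, G \rangle} \right]. $$
This quantity is monotone in $\Omega$. It is at most
$\PP(G \in \Omega)$, with equality when $\Omega$ is symmetric. The
infimum over $z$ will allow us to use Santal\'o's inequality for
non-symmetric bodies.

Comparisons of the localization martingale with a Gaussian vector
appear in \cite{EL} and \cite{BK}. There, all eigenvalues of $A_t$ are
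under control, which restricts the time to $t \leq c/\log n$. The next
lemma tolerates exceptional eigenvalues.

\begin{lemma} Let $\Omega$ be a body with $0$ in its interior. Suppose
that $Z_t = \int_0^t S_s \, dB_s$ lies in $\Omega$ for
$0 \leq t \leq 1/4$, where the matrices $S_s$ are symmetric. Suppose
also that the number $N'_s$ of eigenvalues of $S_s$ below $1/2$
satisfies $\EE N'_s \leq 2n e^{-c_0/s}$ for $0 < s \leq 1/4$. Then for
all $R \geq 8$,
$$ \gamma^*(R \Omega) \geq \exp \left( -C n e^{-c R^2} \right). $$
\label{comparison}
\end{lemma}

\emph{Proof:} Put $F(t) = -\log \gamma^*(\Omega/\sqrt{t})$. As
$\Omega$ contains a ball centered at $0$, the function $F$ is finite
and $F(t) \to 0$ as $t \to 0$. Fix $0 < t \leq 1/4$ and
$z \in \RR^n$. For $0 \leq s \leq s_1 := 15t/16$ let
$\tau_s = (t-s)/4 \geq t/64$, and define
$$ u(s,x) = -\log \EE \left[ 1_{2\Omega}(x + \sqrt{\tau_s} G) \,
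e^{\langle z, x + \sqrt{\tau_s} G \rangle} \right]. $$
The function $u$ is smooth, and it is convex in $x$ by Pr\'ekopa's
theorem. Its Hessian in $x$ equals $\Id/\tau_s$ minus a multiple of a
covariance matrix. Thus $0 \leq \nabla^2 u \leq (64/t) \Id$. The heat
equation for $e^{-u}$ reads
$\partial_s u = \frac{1}{8} (|\nabla u|^2 - \Tr \nabla^2 u)$. By
It\^o's formula, the drift of $u(s, Z_s)$ is
$$ \frac{1}{8} |\nabla u|^2 + \frac{1}{2}
\Tr \left[ \left( S_s^2 - \tfrac{1}{4} \Id \right) \nabla^2 u \right]
\geq - \frac{8}{t} N'_s. $$
Both $Z$ and the stochastic integral in It\^o's formula are true
martingales, because $Z$ is bounded and $\nabla u$ is bounded on
$[0,s_1] \times \Omega$. Consequently
$$ u(0,0) \leq \EE u(s_1, Z_{s_1}) + 16 n e^{-c_0/t}. $$
For $x \in \Omega$ we have $x + \Omega \subset 2\Omega$, so
$u(s_1, x) \leq -\langle z,x \rangle + F(t/64)$. Also
$\EE Z_{s_1} = 0$. Finally, the supremum of $u(0,0)$ over $z$ is
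$F(t/16)$. We conclude that
$$ F(t/16) \leq F(t/64) + 16 n e^{-c_0/t}. $$
Summing this inequality over $t, t/4, t/16, \ldots$ yields
$$ F(t/16) \leq 16 n \sum_{j \geq 0} e^{-4^j c_0/t}
\leq C n e^{-c_0/t}. $$
Now take $t = 16/R^2$. \hfill $\square$

\begin{proposition} Let $K \subset \RR^n$ be a normalized body, and
let $Q$ be either $K$ or $K^{\circ}$. Then for all $R \geq 14$,
$$ \gamma^*(R \sqrt{n} \, Q) \geq
\exp \left( -C n e^{-cR^2} \right). $$ \label{gaussian}
\end{proposition}

\emph{Proof:} The uniform measure on $\Omega = \sqrt{n+2} \, K$ is
isotropic, and its barycenter process $a_t = \int_0^t A_s \, dB_s$
stays in $\Omega$. By Lemma \ref{count}, Lemma \ref{comparison}
applies to $\Omega$.

For the polar body we localize another measure. Let $U$ be uniform in
$K$, and let $\Gamma$ be independent of $U$ with density
$s^n e^{-s}/n!$ on $(0,\infty)$. Then $\Gamma U$ has density
$e^{-\| x \|_K}/(n! \Vol(K))$, and $\EE \Gamma^2 = (n+1)(n+2)$. Hence
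the probability measure $\mu$ with density proportional to $e^{-V}$,
where $V(x) = \sqrt{n+1} \| x \|_K$, is isotropic. Almost everywhere,
$\nabla V$ belongs to $\Omega' = \sqrt{n+1} \, K^{\circ}$. The
gradient of the density of $\mu_t$ integrates to zero, which gives
$$ Z_t := \theta_t - t a_t = \int \nabla V \, d\mu_t \in \Omega'. $$
By (\ref{sde}), $Z_t = \int_0^t (\Id - s A_s) \, dB_s$. For
$s \leq 1/4$, an eigenvalue of $\Id - sA_s$ below $1/2$ comes from an
eigenvalue of $A_s$ above $2$. So Lemma \ref{comparison} applies to
$\Omega'$ as well. It remains to note that
$\sqrt{n+2} \leq \sqrt{3n}$ and $14/\sqrt{3} > 8$. \hfill $\square$

\section{Building a body near $K$}
\label{building}

Let $K$ be any body with $0$ in its interior. For $R \geq 1$ we set
$$ K_R = \conv \left( R^{-1} K \cup (RK \cap D) \right), \qquad
v_K(R) = \frac{1}{n} \log
\frac{\Vol(\conv(R^{-1} K \cup D))}{\Vol(RK \cap D)}. $$
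Since $R^{-1} K \subset K_R \subset RK$, we have
$d_{BM}(K, K_R) \leq R^2$. The function $v_K$ is non-negative and
non-increasing. Once $R^{-1} K \subset D \subset RK$, we have
$K_R = D$ and $v_K(R) = 0$. In this section we bound $v_K$ by means of
$\gamma^*$, and then bound $L_{K_R}$ by means of $v_K$.

We use the functional Santal\'o inequality of \cite{AKM}. It states
that if $\psi$ is convex, $0 < \int e^{-\psi} < \infty$ and
$e^{-\psi}$ has barycenter $0$, then
$\int e^{-\psi} \int e^{-\psi^*} \leq (2\pi)^n$, where $\psi^*$ is the
Legendre transform. Recall also that for a body $P$ with $0$ in its
interior,
\begin{equation}
(2\pi)^{-n/2} \int_{\RR^n} e^{-\| x \|_P^2/2} dx
= \frac{\Vol(P)}{\Vol(D)}. \label{volume}
\end{equation}

\begin{lemma} Suppose that
$\gamma^*(\frac{1}{10} R \sqrt{n} \, Q) \geq e^{-\eta}$ for both
$Q = K$ and $Q = K^{\circ}$. Then
$v_K(R) \leq (4 \eta + 2 e^{-n})/n$. \label{volume_lemma}
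\end{lemma}

\emph{Proof:} Let $Q$ be one of the two bodies. Put $P = RQ \cap D$,
$\Omega = \frac{1}{10} R \sqrt{n} \, Q$ and
$g(x) = \frac{1}{2} (n/100 - |x|^2)_+$. For $x \in \Omega$,
$$ \tfrac{1}{2} \| x \|_P^2 \leq
\tfrac{1}{2} \max \{ |x|^2, n/100 \} = \tfrac{1}{2} |x|^2 + g(x). $$
The Chernoff bound $\PP(|G|^2 \leq sn) \leq (s e^{1-s})^{n/2}$, with
$s = 1/100$, shows that
$\EE e^{g(G)} \leq 1 + (e/100)^{n/2} \leq \exp(e^{-n})$. By
Cauchy-Schwarz, for every $z \in \RR^n$,
\begin{align*}
I(z) & := (2\pi)^{-n/2} \int_{\RR^n}
e^{\langle z,x \rangle - \| x \|_P^2/2} dx
\geq \EE \left[ 1_{\Omega}(G) e^{\langle z,G \rangle - g(G)} \right] \\
& \geq \frac{\left( \EE [ 1_{\Omega}(G) e^{\langle z,G \rangle/2} ]
\right)^2}{\EE e^{g(G)}} \geq \exp(-2\eta - e^{-n}).
\end{align*}
With $Q = K$ and $z = 0$ this says that
$\Vol(RK \cap D) \geq \exp(-2\eta - e^{-n}) \Vol(D)$.

Now take $Q = K^{\circ}$, so that
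$P^{\circ} = \conv(R^{-1} K \cup D)$. The function $I$ tends to
infinity at infinity; let $z$ be its minimizer. Then
$\psi(x) = \| x \|_P^2/2 - \langle z,x \rangle$ is such that
$e^{-\psi}$ has barycenter $0$, and
$\psi^*(y) = \| y + z \|_{P^{\circ}}^2/2$. The Santal\'o inequality
and (\ref{volume}) give
$\Vol(P^{\circ})/\Vol(D) \leq 1/I(z) \leq \exp(2\eta + e^{-n})$.
\hfill $\square$

\medskip A small value of $v_K(R)$ still permits the volumes of
$K_R \cap D$ and $K_R$ to differ by a factor exponential in $n$, so it
does not by itself locate the mass of $K_R$. We shall follow the
covariance along a path that leads from $K_R$ to $D$. The use of the
thin-shell bound to control the derivative of $\log \det \Cov$ is
borrowed from Brazitikos and E. Milman \cite{BM}, who apply it to
Gaussian tilts.

For a body $T$ with $0$ in its interior, let $X_T$ be a random vector
with density $e^{-\| x \|_T}/(n! \Vol(T))$, and put
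$$ \Lambda(T) = \log \frac{(\det \Cov(X_T))^{1/(2n)}}
{\sqrt{(n+1)(n+2)} \, \Vol(T)^{1/n}}. $$
Write $X_T = \Gamma U$ as in the proof of Proposition \ref{gaussian}.
We find that $\EE \| X_T \|_T = n$ and
$$ \Cov(X_T) = (n+1)(n+2) \Cov(T) + (n+1) \, b \otimes b, $$
where $b$ is the barycenter of $T$. Therefore
\begin{equation}
\log L_T \leq \Lambda(T), \qquad \mbox{with equality if } b = 0.
\label{Lambda}
\end{equation}

\begin{lemma} Let $T_0, T_1$ be bodies with $0$ in their interiors,
such that $(1+\delta)^{-1} T_0 \subset T_1 \subset (1+\delta) T_0$.
\begin{enumerate}
\item[(i)] We have
$|\Lambda(T_0) - \Lambda(T_1)| \leq \delta + 2 \sqrt{\delta}$.
\item[(ii)] If $\delta = 1$ and
$\Vol(\conv(T_0 \cup T_1)) \leq e^{nv} \Vol(T_0 \cap T_1)$ for some
$0 \leq v \leq 1$, then
$|\Lambda(T_0) - \Lambda(T_1)| \leq 7 v^{1/4}$.
\end{enumerate}
\label{stability}
\end{lemma}

\emph{Proof:} Let $g = \| \cdot \|_{T_1} - \| \cdot \|_{T_0}$. For
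$0 \leq s \leq 1$, the function $\| \cdot \|_{T_0} + s g$ is the gauge
of a body $T_s$ with
$T_0 \cap T_1 \subset T_s \subset \conv(T_0 \cup T_1)$. Write
$X_s = X_{T_s}$, $\Sigma_s = \Cov(X_s)$ and
$\varphi(s) = \log \Vol(T_s)$. The laws of $X_s$ form an exponential
family, so
$$ \varphi'(s) = -\EE g(X_s), \qquad \varphi''(s) = \Var g(X_s), $$
$$ \frac{d}{ds} \log \det \Sigma_s = - \Cov \left(
|\Sigma_s^{-1/2} (X_s - \EE X_s)|^2, \, g(X_s) \right). $$
By Cauchy-Schwarz and Theorem \ref{quadratic}, the last expression is
at most $\sqrt{8 n \varphi''(s)}$ in absolute value. Hence
\begin{equation}
|\Lambda(T_0) - \Lambda(T_1)| \leq \frac{|\varphi(1) - \varphi(0)|}{n}
+ \sqrt{\frac{2}{n}} \int_0^1 \sqrt{\varphi''(s)} \, ds.
\label{length}
\end{equation}
Since $|g| \leq \delta \| \cdot \|_{T_s}$, we have
$|\varphi'| \leq \delta n$ and $\int_0^1 \varphi'' \leq 2 \delta n$.
Another use of Cauchy-Schwarz proves (i).

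In (ii) we may assume $v > 0$. The convex function $\varphi$
oscillates by at most $nv$ on $[0,1]$. With $h = \sqrt{v}/2$ we get
$\varphi'(1-h) - \varphi'(h) \leq 2nv/h = 4n\sqrt{v}$. Apply
Cauchy-Schwarz separately on $[h, 1-h]$ and on its complement:
$$ \int_0^1 \sqrt{\varphi''} \leq \sqrt{4n \sqrt{v}}
+ \sqrt{2h \cdot 2n} \leq 4 \sqrt{n} \, v^{1/4}. $$
Thus the right side of (\ref{length}) is at most
$v + 4\sqrt{2} \, v^{1/4} \leq 7 v^{1/4}$. \hfill $\square$

\begin{corollary} If $v_K(R) \leq 1$, then
$$ \log \frac{L_{K_R}}{L_D} \leq
7 \sum_{j=0}^{\infty} v_K(2^j R)^{1/4}. $$ \label{dyadic}
\end{corollary}

\emph{Proof:} For $r \geq R$ we have
$\frac{1}{2} K_r \subset K_{2r} \subset 2 K_r$. Both $K_r$ and
$K_{2r}$ contain $rK \cap D$ and are contained in
$\conv(r^{-1} K \cup D)$. By Lemma \ref{stability},
$|\Lambda(K_r) - \Lambda(K_{2r})| \leq 7 v_K(r)^{1/4}$. Sum over
$r = 2^j R$, recall that $K_r = D$ for large $r$, and use
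(\ref{Lambda}). \hfill $\square$

\medskip \emph{Proof of Theorem \ref{main_result}:} We may assume that
$K$ is normalized. For $R \geq 140$, Proposition \ref{gaussian} and
Lemma \ref{volume_lemma} give $v_K(R) \leq C e^{-cR^2} + 2 e^{-n}$. If
$R \leq \sqrt{n}$ then $e^{-n} \leq e^{-R^2}$, and if
$R \geq \sqrt{n}$ then $v_K(R) = 0$ by (\ref{radii}). In both cases,
\begin{equation}
v_K(R) \leq C' e^{-c' R^2} \qquad (R \geq 140). \label{v_bound}
\end{equation}
Take $R^2 = C'' \log(1/\eps)$ with a large universal constant $C''$.
Then $R \geq 140$, $v_K(R) \leq 1$, and Corollary \ref{dyadic} gives
$\log (L_{K_R}/L_D) \leq \eps/2 \leq \log(1+\eps)$. The body $T = K_R$
satisfies $d_{BM}(K,T) \leq R^2$, and it is symmetric if $K$ is.
\hfill $\square$

\section{The centrally symmetric case}
\label{symmetric}

Let $K$ be a symmetric body. For an $n \times n$ matrix $w$ we write
$$ \ell(w) = \left( \EE \| wG \|_K^2 \right)^{1/2}, \qquad
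\| w \| = \sup_{|y| \leq 1} \| wy \|_K. $$
The $K$-convexity constant $\kappa(K) \geq 1$ is the least number such
that
\begin{equation}
\ell \left( \EE [F(G) \otimes G] \right) \leq \kappa(K)
\left( \EE \| F(G) \|_K^2 \right)^{1/2} \label{K_convex}
\end{equation}
for all square integrable $F : \RR^n \to \RR^n$. Here $x \otimes y$
is the map $u \mapsto \langle y,u \rangle x$. The constant $\kappa(K)$
is a linear invariant, and $\kappa(K) \leq C \log(n+1)$; see
\cite[Chapter 2]{P}.

We use a position that lies between the $\ell$-position and John's
position. The proof below joins the argument of Lewis and of Figiel
and Tomczak-Jaegermann (see \cite[Chapter 3]{P}) with John's
contact-point argument.

\begin{lemma} Let $K \subset \RR^n$ be a symmetric body, let
$1 \leq k \leq n$, and put $a = (\kappa(K) + 2\sqrt{k})^{1/2}$. Then
$K$ has a linear image $\tilde{K}$ such that for both $Q = \tilde{K}$
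and $Q = \tilde{K}^{\circ}$,
$$ \EE \| G \|_Q \leq a \sqrt{n}, \qquad
\| x \|_Q \leq a \sqrt{n/k} \, |x| \quad (x \in \RR^n). $$
\label{position}
\end{lemma}

\emph{Proof:} Consider the norms $\alpha_1(w) = \ell(w)/\sqrt{n}$,
$\alpha_2(w) = \sqrt{k/n} \, \| w \|$ and
$\alpha = \max \{ \alpha_1, \alpha_2 \}$. After replacing $K$ by a
linear image, we may assume that $\Id$ maximizes $|\det|$ on the unit
ball of $\alpha$. In particular,
\begin{equation}
\EE \| G \|_K \leq \ell(\Id) \leq \sqrt{n}, \qquad
\| x \|_K \leq \sqrt{n/k} \, |x|. \label{primal}
\end{equation}
Differentiating $\det(\Id + sw) \leq (1 + s\alpha(w))^n$ at $s = 0^+$
gives $\Tr w \leq n \alpha(w)$ for all $w$. By duality we can write
$\Id = u_1 + u_2$, where
\begin{equation}
\Tr(u_i^T w) \leq m_i \, \alpha_i(w) \quad \mbox{for all } w,
\qquad m_i \geq 0, \qquad m_1 + m_2 = n. \label{split}
\end{equation}
Taking $w = \Id$ shows that $\Tr u_i \leq m_i$. The traces add up to
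$n$, so $\Tr u_i = m_i$.

We start with $u_2$. By (\ref{split}),
$$ u_2 = m_2 \sqrt{k/n} \sum_j c_j \, \xi_j \otimes y_j, \qquad
c_j > 0, \quad \sum_j c_j = 1, \quad \xi_j \in K^{\circ}, \quad
|y_j| = 1. $$
By (\ref{primal}), $|\xi_j| \leq \sqrt{n/k}$. If $m_2 > 0$, the
equality $\Tr u_2 = m_2$ therefore forces
$y_j = \sqrt{k/n} \, \xi_j$. In any case
$u_2 = (m_2 k/n) \sum_j c_j \, \xi_j \otimes \xi_j$. So $u_2$ is
symmetric and positive semi-definite, and
$\langle u_2 x, x \rangle \leq k$ for $x \in K$. For a unit vector
$y$, Jensen's inequality gives
$\alpha_1(\Id - y \otimes y) \leq \alpha_1(\Id) \leq 1$. Hence
$$ \langle u_1 y, y \rangle
= m_1 - \Tr \left( u_1^T (\Id - y \otimes y) \right) \geq 0, $$
that is, $u_2 \leq \Id$. It follows that
$|u_2 x|^2 \leq \langle u_2 x, x \rangle \leq k$ for $x \in K$.
Equivalently, $\| u_2 y \|_{K^{\circ}} \leq \sqrt{k} \, |y|$ for all
$y$.

We turn to $u_1$. Applying (\ref{split}) to $w = x \otimes y$ gives
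$\| u_1 y \|_{K^{\circ}} \leq \sqrt{n} \, |y|$. If
$\| F \|_K \leq 1$ everywhere and $w = \EE [F(G) \otimes G]$, then by
(\ref{K_convex}) and (\ref{split}),
$$ \EE \langle u_1 G, F(G) \rangle = \Tr(u_1^T w)
\leq \kappa(K) \sqrt{n}. $$
Thus $\EE \| u_1 G \|_{K^{\circ}} \leq \kappa(K) \sqrt{n}$. Adding the
estimates for $u_1$ and $u_2$,
$$ \EE \| G \|_{K^{\circ}} \leq (\kappa(K) + \sqrt{k}) \sqrt{n}
\leq a^2 \sqrt{n}, \qquad
\| y \|_{K^{\circ}} \leq 2 \sqrt{n} \, |y|
\leq a^2 \sqrt{n/k} \, |y|. $$
Together with (\ref{primal}), this shows that $\tilde{K} = K/a$ has
the required properties. \hfill $\square$

\medskip \emph{Proof of Theorem \ref{symmetric_result}:} If
$\log(1/\eps) \geq n$, take $T = D$ and use John's theorem. Otherwise
let $k = \max \{ 1, \log(1/\eps) \}$, and assume that $K$ is in the
position given by Lemma \ref{position}. Let $R \geq 30 a$ and
$s = R/(10a) - 1$, so that $s \geq 2$ and $s \geq R/(20a)$. By Gaussian
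concentration, for $Q = K$ and $Q = K^{\circ}$,
$$ \gamma^* \left( \tfrac{1}{10} R \sqrt{n} \, Q \right)
= \PP \left( \| G \|_Q \leq (1+s) a \sqrt{n} \right)
\geq 1 - e^{-s^2 k/2} \geq \exp \left( -2 e^{-s^2 k/2} \right). $$
Lemma \ref{volume_lemma} gives
$v_K(R) \leq 8 e^{-s^2 k/2} + 2 e^{-n}$. If $R \leq a \sqrt{n/k}$ then
$s^2 k \leq n$, and if $R \geq a \sqrt{n/k}$ then $v_K(R) = 0$. So
$$ v_K(R) \leq 10 \exp \left( - \frac{k R^2}{800 a^2} \right)
\qquad (R \geq 30a). $$
Take $R = C a$ with a large universal constant $C$. By Corollary
\ref{dyadic}, $\log (L_{K_R}/L_D) \leq e^{-k}/2 \leq \eps/2$. The body
$T = K_R$ is symmetric and $d_{BM}(K,T) \leq C^2 a^2$.
\hfill $\square$

\section{The simplex and the cube}
\label{lower}

That the simplex has $MM^* \geq c \log n$ in every position is a
result of Banaszczyk, Litvak, Pajor and Szarek \cite{BLPS}. Theorem
\ref{lower_result} is a counterpart of this fact at each scale $\eps$.

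Let $T \subset \RR^n$ be a normalized body, and let $Y$ be a random
vector with density proportional to $e^{-\| x \|_T^2/2}$. Then $Y$ is
distributed as a uniform point of $T$ multiplied by an independent
$\chi_{n+2}$ variable, so $Y$ is isotropic. Also, $\| Y \|_T$ has the
same law as $|G|$. By (\ref{volume}), the relative entropy of $Y$ with
respect to $G$ is
\begin{equation}
H(Y | G) = \log \frac{\Vol(D)}{\Vol(T)} = n \log \frac{L_T}{L_D}.
\label{entropy}
\end{equation}
If $\Phi : \RR^n \to \RR^n$ is a smooth bounded vector field with
bounded derivatives, then integration by parts gives
\begin{equation}
\EE \operatorname{div} \Phi(Y)
= \EE \left[ \| Y \|_T \,
\langle \Phi(Y), \nabla \| \cdot \|_T (Y) \rangle \right]
\leq \EE \left[ \| Y \|_T \, \| \Phi(Y) \|_T \right]. \label{parts}
\end{equation}
For $m \leq n$, we denote by $\| (x_i) \|_1$ the sum of the singular
values of the $n \times m$ matrix with columns $x_1, \ldots, x_m$.

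\begin{lemma} Let $T$ be normalized with $L_T \leq (1+\eps) L_D$,
where $0 < \eps \leq 1/2$, and put
$k = \min \{ n, \log(1/\eps) \}$. Let $m \leq n$, and suppose that
$x_1, \ldots, x_m$ all belong to $T$ or all belong to $T^{\circ}$.
Then
$$ \| (x_i) \|_1 \leq C n^{3/2}/\sqrt{k}. $$ \label{nuclear}
\end{lemma}

\emph{Proof:} Write $S = \| (x_i) \|_1$. By the polar decomposition
there are orthonormal vectors $e_1, \ldots, e_m$ with
$\sum_i \langle x_i, e_i \rangle = S$. By (\ref{radii}),
$|x_i| \leq \sqrt{n}$. By (\ref{entropy}) and Talagrand's inequality
\cite{T}, we can couple $Y$ and $G$ so that
$\EE |Y - G|^2 \leq 2 H(Y|G) \leq 2 \eps n$. Put
$G_i = \langle G, e_i \rangle$ and $Y_i = \langle Y, e_i \rangle$.

Let $r = \sqrt{k}/2$. Choose a smooth $w : \RR \to [0,1]$ that
vanishes on $(-\infty, r]$, equals $1$ on $[r+1, \infty)$, and has
$|w'|, |w''| \leq C$. Set $\delta = \EE w(G_1)$. Then
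$$ \EE w'(G_1) = \EE G_1 w(G_1) \geq r \delta, \qquad
\delta \geq c e^{-(r+2)^2/2} \geq c' e^{-k/4}. $$
In particular $\sqrt{\eps} \leq C \delta$ and
$e^{-n/2} \leq C \delta$. Since
$\EE (|G| - 2\sqrt{n})_+ \leq e^{-n/2}$, any random variable $\zeta$
with values in $[0,1]$ satisfies
\begin{equation}
\EE \left[ \zeta \| Y \|_T \right] \leq 2 \sqrt{n} \, \EE \zeta
+ C \delta. \label{tail}
\end{equation}

Suppose first that $x_i \in T^{\circ}$. Then
$\langle x_i, Y \rangle \leq \| Y \|_T$, and (\ref{tail}) gives
$$ \sum_i \EE \, w(G_i) \langle x_i, Y \rangle
\leq C \delta n^{3/2}. $$
On the other hand,
$\sum_i \EE \, w(G_i) \langle x_i, G \rangle \geq r \delta S$. Since
$Y - G$ has mean zero and the $G_i$ are independent, the two sums
differ by
$$ \Big| \EE \Big\langle \sum_i (w(G_i) - \delta) x_i, \, Y - G
\Big\rangle \Big| \leq \Big( \sum_i |x_i|^2 \Big)^{1/2}
\sqrt{2 \eps n} \leq C \delta n^{3/2}. $$
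Therefore $r S \leq C n^{3/2}$.

Suppose next that $x_i \in T$. Apply (\ref{parts}) to
$\Phi(y) = \sum_i w(\langle y, e_i \rangle) x_i$:
$$ \sum_i \langle x_i, e_i \rangle \, \EE w'(Y_i) \leq
\EE \Big[ \| Y \|_T \sum_i w(Y_i) \Big]. $$
We have $\sum_i \EE |Y_i - G_i| \leq \sqrt{2\eps} \, n \leq C \delta n$,
and $w, w'$ are $C$-Lipschitz. So the left side is at least
$r \delta S - C \delta n^{3/2}$. The variable
$\zeta = \frac{1}{n} \sum_i w(Y_i)$ has $\EE \zeta \leq C \delta$, so
by (\ref{tail}) the right side is at most $C \delta n^{3/2}$. Again
$r S \leq C n^{3/2}$. \hfill $\square$

\medskip \emph{Proof of Theorem \ref{lower_result}:} We may assume
that $T$ is normalized. Suppose that
$\Delta \subset T \subset z + d\Delta$, where $\Delta$ is a simplex
with vertices $x_0, \ldots, x_n$. Write the barycentric coordinates of
$z + d \Delta$ as $x \mapsto \beta_j - \langle p_j, x \rangle$, for
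$j = 0, \ldots, n$. They are non-negative on $T$ and their sum is one.
As $0 \in T$, we have $\beta_j \geq 0$ and $\sum_j \beta_j = 1$. Hence
the set $J = \{ 1 \leq j \leq n ; \beta_j \leq 2/n \}$ has
$m \geq n/2$ elements. For $i,j \in J$, the vector
$y_j = \frac{n}{2} p_j$ belongs to $T^{\circ}$, and
$$ \langle y_j, x_i - x_0 \rangle = - \frac{n}{2d} \, \delta_{ij}. $$
Let $X$ and $P$ be the $n \times m$ matrices with columns $x_i - x_0$
and $y_j$. By Lemma \ref{nuclear}, $\| P \|_1 \leq C n^{3/2}/\sqrt{k}$.
The same bound holds for $\| X \|_1$, because subtracting $x_0$ from
every column costs at most
$\sqrt{m} \, |x_0| \leq n \leq n^{3/2}/\sqrt{k}$. By the
arithmetic-geometric means inequality and the Cauchy-Binet formula,
$$ \frac{C n^3}{k} \geq \| X \|_1 \| P \|_1
\geq m^2 \left( \det(X^T X) \det(P^T P) \right)^{\frac{1}{2m}}
\geq m^2 |\det(P^T X)|^{\frac{1}{m}} \geq \frac{n^3}{8d}. $$
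Thus $d \geq ck$.

Now suppose that $Q \subset T \subset z + dQ$, where $Q$ is a
translate of
$\{ x ; |\langle p_j, x \rangle| \leq 1, \ j = 1, \ldots, n \}$. Since
$0 \in T$, each $p_j/(2d)$ belongs to $T^{\circ}$. By (\ref{entropy}),
$\Vol(Q) \leq \Vol(T) \leq \Vol(D)$, and hence
$|\det(p_1, \ldots, p_n)|^{1/n} = 2 \Vol(Q)^{-1/n} \geq c \sqrt{n}$.
By Lemma \ref{nuclear},
$$ c n^{3/2} \leq n |\det(p_1, \ldots, p_n)|^{1/n}
\leq \| (p_j) \|_1 \leq C d \, n^{3/2}/\sqrt{k}. $$
Thus $d \geq c \sqrt{k}$. \hfill $\square$

\section{Consequences of the proof}
\label{consequence}

The body that we constructed has an $M$-ellipsoid whose constant is
close to one.

\begin{corollary} For every body $K \subset \RR^n$ and
$0 < \eps \leq 1/2$ there is a body $T$ with
$d_{BM}(K,T) \leq C \log(1/\eps)$ and
$$ \Vol(\conv(T \cup D))^{1/n} \leq
(1+\eps) \Vol(T \cap D)^{1/n}. $$
\end{corollary}

\emph{Proof:} Normalize $K$ and take $T = K_R$ with
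$R^2 = C \log(1/\eps)$. The ratio of the two volumes is at most
$e^{n v_K(R)}$, and (\ref{v_bound}) applies. \hfill $\square$

\medskip Lemma \ref{stability}(i) and (\ref{Lambda}) show that the
isotropic constant has a modulus of continuity that does not depend on
the dimension. So an almost isometric perturbation, such as the one in
\cite{K2}, changes the isotropic constant of a symmetric body only
slightly.

\begin{corollary} If $K, T \subset \RR^n$ are symmetric bodies with
$d_{BM}(K,T) \leq 1 + \delta$, then
$|\log (L_K/L_T)| \leq \delta + 2\sqrt{\delta}$.
\end{corollary}

We end with the gap that remains in the symmetric case. Let $M(K)$ and
$M^*(K)$ be the averages of $\| \cdot \|_K$ and
$\| \cdot \|_{K^{\circ}}$ over the unit sphere. The second half of the
next proof adapts the heat-flow argument of \cite{Bi2}.

\begin{proposition} Let $K, T \subset \RR^n$ be symmetric bodies with
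$L_T \leq (1 + \frac{1}{100n}) L_D$. Then $K$ has a linear image
$\tilde{K}$ with $M(\tilde{K}) M^*(\tilde{K}) \leq C d_{BM}(K,T)$.
\label{MM}
\end{proposition}

\emph{Proof:} It suffices to show that $M(T), M^*(T) \leq C$ when $T$
is normalized. Let $Y$ be as in Section \ref{lower}. By
(\ref{entropy}) and Pinsker's inequality,
$|\PP(Y \in E) - \PP(G \in E)| \leq 1/10$ for every Borel set $E$.
Since $\PP(\| Y \|_T \leq 2\sqrt{n}) \geq 3/4$, the median of
$\| G \|_T$ is at most $2\sqrt{n}$. The mean of a norm of $G$ is at
most a constant times its median, so $M(T) \leq C$.

Let $h = \| \cdot \|_{T^{\circ}}$ and $\omega = \EE h(G)$. The vector
field $\Phi(x) = \EE \nabla h(x + 8G)$ takes values in $T$ and has
non-negative divergence. By Gaussian integration by parts, and since
$h$ is convex and even,
$$ \operatorname{div} \Phi(x)
= \frac{1}{8} \, \EE \langle \nabla h(x+8G), G \rangle
\geq \frac{\EE h(x + 8G) - h(x)}{64} \geq \frac{8\omega - h(x)}{64}. $$
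We have $\PP(h(Y) \leq 4\omega) \geq 3/4 - 1/10 > 1/2$. So
(\ref{parts}) gives $\omega/32 \leq \EE \| Y \|_T \leq \sqrt{n}$, and
$M^*(T) \leq C$. \hfill $\square$

\medskip \emph{Remark:} By Proposition \ref{MM}, any bound
$o(\log(1/\eps))$ in Theorem \ref{main_result} for symmetric bodies
would improve Pisier's estimate $M M^* \leq C \log n$. The bound
$C \sqrt{\log(1/\eps)}$, suggested by the cube, would give the
conjectured estimate $M M^* \leq C \sqrt{\log n}$ (see \cite{Bi2},
\cite{PP}). Theorem \ref{symmetric_result} proves this bound when
$\log(1/\eps) \geq \kappa(K)^2$. We leave the remaining range open.

\end{document}
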